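\documentclass[12pt,a4paper]{article}
\usepackage[width=17cm,height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Quest}[Thm]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Ob}{Ob}

\title{\bf Universal Entire Curves with Slow Growth:\\ Directions and Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every transcendental growth rate, we determine the sets of directions along which an entire curve of that growth can be hypercyclic, in $\CP^n$ and in every rationally connected projective manifold. The sets compatible with all rates are those of strong measure zero. We also construct universal entire curves of arbitrarily slow growth in a fixed Calabi--Yau manifold of each dimension $n\ge4$. Among projective surfaces, only the rational ones have this property.
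\end{abstract}

\section{Introduction}

In 1929, Birkhoff \cite{Bi} found an entire function whose translates approximate all entire functions. The same notion makes sense for curves in a connected projective manifold $X$ of dimension $n\ge1$. Let $\M(X)$ be the space of holomorphic maps $\C\to X$ with the compact-open topology, and put $\T_ah(z):=h(z+a)$. A curve $h$ is {\em universal} if $\{\T_ah\}_{a\in\C}$ is dense in $\M(X)$, and {\em hypercyclic} for $\T_a$ if $\{\T_a^kh\}_{k\ge1}$ is dense. It is {\em hypercyclic along} a set $E\subset\mathbb{R}/2\pi\mathbb{Z}$ if it is hypercyclic for every $\T_a$ with $a\ne0$ and $\arg a\in E$.

Growth is measured, with respect to a K\"ahler form $\omega$, by
\[
A_h(t):=\int_{|z|<t}h^*\omega,\qquad T_h(r):=\int_1^rA_h(t)\,\frac{dt}{t}.
\]
A {\em rate} is a continuous function $\phi:[1,\infty)\to(0,\infty)$ tending to infinity. Since $T_h(r)=O(\log r)$ holds only for rational curves, the most one can ask of a universal curve is
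\begin{equation}\label{slow}
T_h(r)\le\phi(r)\log r,\qquad\forall\,r\ge1,
\end{equation}
for an arbitrary preassigned rate. Answering a problem of Dinh--Sibony \cite[Problem 9.1]{DS}, Chen, Huynh and Xie \cite{CHX} achieved \eqref{slow} in $X=\CP^n$, with $h$ hypercyclic along any given countable set $E$.

\begin{Quest}
Which sets $E$ and which targets $X$ can be allowed in this theorem?
\end{Quest}

The closest results on $E$ are due to Guo--Xie \cite[Theorems D, E]{GX}. They showed that an entire function of arbitrarily slow growth can have uncountably many hypercyclic directions, and that sufficiently slow growth forces these directions to have Hausdorff dimension zero. As for $X$, Campana--Winkelmann \cite{CW2} constructed dense entire curves of order zero in rationally connected manifolds. They also proved that a nondegenerate map $\C^n\to X$ of order less than $2$ forces $X$ to be rationally connected \cite{CW1}.

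We answer the first half of the question for each individual rate. Call $E$ {\em $\phi$-null} if, for every $\epsilon>0$, it is covered by at most countably many open arcs $I$ whose lengths satisfy
\begin{equation}\label{null}
\sum_I\log^+(r|I|)\le\epsilon\,\phi(r)\log r,\qquad\forall\,r\ge1.
\end{equation}
Let $\Dir(h)$ be the set of $\theta$ for which $\{\T_{te^{i\theta}}h\}_{t>0}$ is dense in $\M(X)$.

\begin{Thm}\label{thmA}
Let $X$ be $\CP^n$, or any rationally connected projective manifold. Let $\phi$ be a rate and $E$ a nonempty set of directions. Then some entire curve $h$ in $X$ satisfies \eqref{slow} and is hypercyclic along $E$ if and only if $E$ is $\phi$-null. One can have in addition $\Dir(h)=E$ if and only if $E$ is a $\phi$-null $G_\delta$ set.
\end{Thm}

Recall that $E$ has {\em strong measure zero} if, for every positive sequence $(\delta_k)$, it is covered by arcs $I_k$ with $|I_k|\le\delta_k$.

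\begin{Cor}\label{cor}
Let $X$ and $E$ be as above.
\begin{enumerate}
\item[(1)] Curves hypercyclic along $E$ and satisfying \eqref{slow} exist for every rate if and only if $E$ has strong measure zero.
\item[(2)] The infimum of the orders of the curves hypercyclic along $E$ is the Hausdorff dimension of $E$.
\item[(3)] Let $\phi(r)\log r$ be convex in $\log r$. Some curve satisfying \eqref{slow} is hypercyclic for all nontrivial translations if and only if $\int_1^\infty r^{-2}\phi(r)\log r\,dr=\infty$.
\end{enumerate}
\end{Cor}

Uncountable sets of strong measure zero exist under the continuum hypothesis \cite{Si}, and do not exist in Laver's model \cite{La}. So whether the countability assumption in \cite{CHX} is necessary is independent of ZFC.

For the second half of the question, one might expect that universal curves of arbitrarily slow growth characterize rational connectedness. This is false, although it holds in low dimension.

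\begin{Thm}\label{thmB}
For every $n\ge4$ there is a projective $n$-fold $X_n$ with trivial canonical bundle, hence not uniruled, with the following property. For every rate $\phi$ and every nonempty set $E$ of strong measure zero, some universal entire curve in $X_n$ satisfies \eqref{slow} and is hypercyclic along $E$. No other nonempty set $E$ is possible for all rates.
\end{Thm}

\begin{Prop}\label{propC}
Let $\dim X\le2$. If, for every rate, $X$ contains a dense entire curve satisfying \eqref{slow}, then $X$ is rational.
\end{Prop}

The manifold $X_n$ is one of the Kummer type manifolds of Cynk--Hulek \cite{CH}, and it does not depend on $\phi$. We do not know whether a threefold that is not rationally connected can have the property in Theorem~\ref{thmB}.

Our starting point is the summation of translated rational curves in \cite{CHX}. For Theorem~\ref{thmA} we replace the sum by a fixed point problem, which glues many rational curves at every scale. Infinite gluing of rational curves goes back to Gromov and Gournay, see \cite[Section 6]{MT}. For general rationally connected targets we use a recent approximation theorem of Du--Guo--Xie \cite{DGX}. It is not needed for $\CP^n$ or for Theorem~\ref{thmB}. In $X_n$ there are no free rational curves. We show instead that every holomorphic disc is a limit of rational curves whose deformations cross a prescribed surface transversally, and this suffices for gluing.

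\medskip\noindent{\bf Convention.} $\D(a,r)$ is the open disc with center $a$ and radius $r$, and $\D_r:=\D(0,r)$. The letter $H^\infty$ stands for bounded holomorphic maps. We define $\|h'\|$ by $h^*\omega=\|h'\|^2\,dx\wedge dy$.

\section{Preparations}

\subsection{Nevanlinna Theory}

\begin{Lem}\label{necessity}
Suppose that $X$ contains a nonconstant entire curve $g$. If $h$ satisfies \eqref{slow}, then $\Dir(h)$ is a $\phi$-null $G_\delta$ set.
\end{Lem}
\begin{proof}
For an open set $U\subset\M(X)$, the set of $\theta$ such that some $\T_{te^{i\theta}}h$ lies in $U$ is open. As $\M(X)$ has a countable base, $\Dir(h)$ is a $G_\delta$.

Fix $M>0$, and let $S$ be the set of $z$ with $|z|\ge4$ and $\int_{\D(z,1)}h^*\omega>M$. The curves $g(z^k)$ have unbounded area on $\D_1$, so every ray with direction in $\Dir(h)$ meets $S$. Let $\{z_k\}$ be a maximal subset of $S$ with mutual distances at least $2$. The directions of the rays meeting $\D(z_k,2)$ form an arc of length at most $2\pi/|z_k|$. Cover it by $13$ open arcs of length $1/(2|z_k|)$. Together these arcs cover $\Dir(h)$. The discs $\D(z_k,1)$ are disjoint, so $A_h(t)\ge M\cdot\#\{k:2|z_k|\le t\}$. Therefore
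\[
\sum_I\log^+(r|I|)=13\sum_k\log^+\frac{r}{2|z_k|}\le\frac{13}{M}\,T_h(r),
\]
and $M$ is arbitrary.
\end{proof}

\subsection{Runge-Type Approximations}

We say that $X$ has the {\em Runge property} if, for each finite union $K\subset\C$ of disjoint closed discs, every holomorphic map from a neighborhood of $K$ to $X$ is a uniform limit on $K$ of entire curves. A rational curve $\gamma:\CP^1\to X$ is {\em very free} if all summands of $\gamma^*T_X$ have positive degree.

\begin{Lem}\label{runge}
Let $X$ be rationally connected and $o\in X$. Then $X$ has the Runge property, and the approximating curves can be taken rational and very free, with $\gamma(\infty)=o$.
\end{Lem}
\begin{proof}
For $X=\CP^n$ and $o=[1:0:\dots:0]$, approximate homogeneous coordinates by general polynomials and add $\epsilon z^N$, $N\gg1$, to the first one. Every nonconstant rational curve in $\CP^n$ is very free.

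In general we use the following case of \cite[Theorem 1.7]{DGX}. {\em Let $X$ be rationally connected, $R$ a smooth connected affine curve, $K\subset R$ compact and $F\subset R$ finite. A continuous map $R\to X$ that is holomorphic near $K\cup F$ is a uniform limit on $K$ of morphisms $R\to X$ agreeing with it on $F$.}

Fix $z_1\in\C\setminus K$. The rational curves with $\gamma(\infty)=o$ form a countable union of smooth varieties. By Sard's theorem, some $y\in X$ is a regular value of $\gamma\mapsto\gamma(z_1)$ on all of them. If $\gamma(z_1)=y$, the sections of $\gamma^*T_X(-\infty)$ generate the fiber at $z_1$, so $\gamma$ is very free. Apply the quoted theorem on $\CP^1$ minus a point, with $F=\{\infty,z_1\}$ and values $o,y$. The required continuous extension exists because discs are contractible and $X$ is connected.
\end{proof}

The next lemma lets a single model curve serve a whole arc of directions. It is a variant of the covering arguments of Costakis--Sambarino \cite{CS}.

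\begin{Lem}\label{test}
Let $X$ have the Runge property, let $U\subset\M(X)$ be nonempty and open, and let $m\ge1$. There are finitely many nonempty open {\em test sets} $V\subset\M(X)$ such that, for every $b$ of large modulus, one of them has the following property. If $\T_bh\in V$, then the $\T_a$-orbit of $h$ meets $U$ whenever
\[
1/m\le|a|\le m,\qquad|\arg a-\arg b|\le4/|b|.
\]
\end{Lem}
\begin{proof}
Choose $g\in U$ and $N,\delta>0$ such that $\T_cf\in U$ whenever $|c|<\delta$ and $d(f,g)<\delta$ on $\overline{\D}_N$.

Fix $\theta$. We claim that some finite set $W\subset\C$, with mutual distances greater than $2N$, is at distance less than $\delta$ from every progression $c+\mathbb{Z}a$ with $|c|\le m+4$ and $a\in[1/m,m]e^{i\theta}$. Take $\theta=0$ and let $\Sigma:=\{|\operatorname{Im}z|\le m+4\}$. For one value of $a$, lift a finite $\delta/2$-net of the compact cylinder $\Sigma/\mathbb{Z}a$ to a well separated set $W_a$. By compactness, $W_a$ is at distance less than $\delta$ from all progressions in $\Sigma$ with real step near $a$. The same then holds for every real translate of $W_a$. Finitely many such sets, translated far apart, give $W$.

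By compactness again, $W$ works for all directions in an open arc around $\theta$. Cover the circle by finitely many such arcs, and attach to each the open set
\[
V:=\{f:\ d(\T_wf,g)<\delta\text{ on }\overline{\D}_N\text{ for all }w\in W\}.
\]
It is nonempty by the Runge property. For large $|b|$, one of the arcs contains all directions within $4/|b|$ of $\arg b$. For $a$ as in the statement, some multiple of $a$ is within $m+4$ of $b$. Hence $ka=b+w+c$ for some $k\in\mathbb{Z}$, $w\in W$ and $|c|<\delta$, and $k\ge1$ because $|b|$ is large. Then $\T_a^kh=\T_c\T_w\T_bh\in U$.
\end{proof}

\subsection{Tools for Gluing}

We shall use three standard facts.

\smallskip\noindent{\bf (G1)} Let $f$ be a holomorphic map from a neighborhood of $\overline U\subsetneq\CP^1$ to an $n$-dimensional manifold. There is a holomorphic map $\sigma(z,w)$, for $z$ near $\overline U$ and small $w\in\C^n$, such that $\sigma(z,0)=f(z)$ and each $\sigma(z,\cdot)$ is an open embedding. This follows from \cite[Lemma 5.10.4]{Fo} and the triviality of vector bundles on open Riemann surfaces. Thus $\xi\mapsto\sigma(z,\xi(z))$ parametrizes the maps near $f$ on $U$ by a ball in $H^\infty(U,\C^n)$.

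\smallskip\noindent{\bf (G2)} Let $U_1$ be a finite union of discs with disjoint closures, and let $U_0\subset\CP^1$ be the complement of smaller concentric closed discs. A vector bundle on $\CP^1$ has $H^1=0$ if and only if every bounded section on $U_0\cap U_1$ is a difference of sections on $U_0$ and $U_1$. Indeed, this is a Stein cover, and a slightly larger cover shows that each class has a bounded representative. The two sections are automatically bounded. The kernel of the difference map is $H^0$, which has finite dimension. So if $H^1=0$, this map has a bounded right inverse.

\smallskip\noindent{\bf (G3)} Let holomorphic maps $F_k$, from a ball in a Banach space to a Banach space, converge uniformly to $F$. Suppose that $F(0)=0$ and that $dF(0)$ has a bounded right inverse. Then, for large $k$, there are zeros $\xi_k\to0$ of $F_k$ at which $dF_k$ is onto. This follows from Cauchy's estimates and the contraction principle.

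\section{Construction in Rationally Connected Manifolds}

We prove Theorem~\ref{thmA}. Necessity is Lemma~\ref{necessity}. A $\phi$-null set lies in a $\phi$-null $G_\delta$ set: intersect the unions of covers satisfying \eqref{null} with $\epsilon=1,\frac12,\frac13,\dots$ So let $E=\bigcap_mG_m$ be $\phi$-null, where $G_1\supset G_2\supset\cdots$ are open.

\subsection{Preparing Model Curves}

Identify a neighborhood of a point $o\in X$ with the ball of radius $2$ in $\C^n$, so that $o=0$ and $\omega$ is dominated by the Euclidean metric. The following lemma replaces the addition of an error term to a rational curve.

\begin{Lem}\label{model}
For each nonempty open set $V\subset\M(X)$ there are constants $1\le\rho\le M$ with the following property. To every $u\in H^\infty(\D_{2\rho},\C^n)$ with $\|u\|\le1/M$ one can attach holomorphic maps $g_u:\D_{2\rho}\to X$ and $s_u:\{|z|>\rho\}\to\C^n$ such that, with $w(z):=(\rho/|z|)^{24}$,
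\begin{enumerate}
\item[(i)] $g_u=u+s_u$ on $\{\rho<|z|<2\rho\}$;
\item[(ii)] $|s_u|\le w/2$ and $|s_u-s_v|\le M\|u-v\|\,w$, and $|s_u'|\le w$ for $|z|\ge3\rho/2$;
\item[(iii)] $\|g_u'\|\le M$ on $\D_{3\rho/2}$, and every entire curve extending $g_u$ lies in $V$.
\end{enumerate}
\end{Lem}
\begin{proof}
Take a very free $\gamma_0\in V$ with $\gamma_0(\infty)=o$. For small $\epsilon\ne0$, the curve $\gamma(z):=\gamma_0(z+\epsilon z^{24})$ lies in $V$. It is $O(z^{-24})$ at infinity, and $H^1(\gamma^*T_X(-24\,\infty))=0$. Choose $\rho\ge2000$ such that $|\gamma|\le1/4$ for $|z|\ge\rho$, and such that $V$ contains all entire curves close enough to $\gamma$ on $\D_\rho$.

With $\sigma$ given by (G1) for $\gamma$ on $\D_{2\rho}$, consider on the annulus the equation
\[
\sigma(z,\xi(z))-\gamma(z)-s(z)=u(z).
\]
Here $\xi\in H^\infty(\D_{2\rho},\C^n)$, and $s\in H^\infty(\{|z|>\rho\},\C^n)$ is $O(z^{-24})$. By (G2), the linearization of the left side has a bounded right inverse. So for small $u$ there is a solution depending holomorphically on $u$ and vanishing at $u=0$. Put $g_u:=\sigma(z,\xi(z))$ and $s_u:=\gamma+s$.

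For large $M$, (i) and (iii) are clear, and the Schwarz lemma at infinity gives the first two bounds in (ii). Cauchy's estimate on $\D(z,|z|/4)$ gives $|s_u'(z)|\le2(4/3)^{24}w(z)/|z|\le w(z)$.
\end{proof}

Let $(U_m)_{m\ge1}$ list a countable base of nonempty open sets of $\M(X)$, each member infinitely often. Apply Lemma~\ref{test} to $(U_m,m)$, and then Lemma~\ref{model} to each test set. Let $M_m$ be a common constant for these finitely many sets, increasing with $m$.

\subsection{Choice of the Centers}

When $\epsilon$ is small, \eqref{null} forces all arcs to be short. Hence for each $m$ we can cover $E$ by arcs $I$, said to be {\em of type $m$}, as short as we wish, such that
\begin{equation}\label{cost}
\sum_{I\text{ of type }m}\log^+(r|I|)\le2^{-m-4}M_m^{-4}\,\phi(r)\log r,\qquad\forall\,r\ge1,
\end{equation}
and such that
\begin{equation}\label{inside}
\text{the $2M_m|I|$-neighborhood of $I$ lies in $G_m$.}
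\end{equation}
To get \eqref{inside}, cover separately, for each $l\ge1$, the points of $E$ whose $1/l$-neighborhood lies in $G_m$. Use very short arcs meeting this set, and the fraction $2^{-l}$ of the right side of \eqref{cost}.

We take $|I|\le2^{-m-100}$ for arcs of type $m$. An arc has {\em class $k$} if $2^{-k-1}<|I|\le2^{-k}$. Thus $k\ge100$, and at most $k$ types occur in class $k$. There are finitely many arcs of a given type and class. After discarding redundant ones, no point lies in three of them. So a point lies in at most $2k$ arcs of class $k$, and there are at most $26k2^k$ such arcs.

For each arc $I$ of class $k$ we choose a {\em center} $b$ on its bisecting ray, with $4\cdot2^k\le|b|\le6\cdot2^k$, at distance at least $s:=2^{k/3}$ from the centers of this class already chosen. This is possible for the following reason. If an earlier center is within $s$ of the available segment, its arc lies in a fixed arc of length $2s2^{-k}$. There are at most $8ks$ such centers. They exclude a length of at most $16ks^2<2\cdot2^k$.

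The centers satisfy
\begin{equation}\label{sep}
2/|I|\le|b|\le6/|I|,\qquad|b-b'|\ge\tfrac12\max(|b|,|b'|)^{1/3}\quad(b\ne b').
\end{equation}
Write $M_b:=M_m$ if $b$ has type $m$. By taking the arcs short enough, we ensure that Lemma~\ref{test} applies to every center, and that
\begin{equation}\label{far}
8M_b\le|b|^{1/12},\qquad\sum_b|b|^{-4}\le\min\Big(\frac12,\frac{\min\phi}{\pi}\Big).
\end{equation}
Let $V_b$ be the test set selected for $b$, and let $\rho_b,g^b_u,s^b_u$ be its data from Lemma~\ref{model}.

\subsection{Proof of Convergence and Hypercyclicity}

Put $w_b(z):=(\rho_b/|z-b|)^{24}$. By \eqref{sep} and \eqref{far}, the discs $\D(b,|b|^{1/3}/4)$ are disjoint and contain the discs $\D(b,2\rho_b)$, and $w_b\le|b|^{-6}$ outside $\D(b,|b|^{1/3}/4)$. Hence
\begin{equation}\label{sumw}
\sum_bw_b\le2\quad\text{on }\C\setminus\bigcup_b\overline{\D}(b,\rho_b).
\end{equation}
Likewise $w_{b'}\le\max(|b|,|b'|)^{-6}$ on $\D(b,2\rho_b)$ for $b'\ne b$. On this disc we therefore have
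\begin{equation}\label{interaction}
\sum_{b'\ne b}M_{b'}w_{b'}\le\frac1{|b|}\sum_{b'}|b'|^{-4}\le\frac1{2M_b}.
\end{equation}

Consider the families $(u_b)$ with $u_b\in H^\infty(\D_{2\rho_b},\C^n)$ and $\|u_b\|\le1/M_b$, equipped with the supremum metric. By \eqref{interaction} and Lemma~\ref{model}(ii), the right side of the system
\[
u_b(z)=\sum_{b'\ne b}s^{b'}_{u_{b'}}(z+b-b')
\]
is a contraction of this complete space. Using its fixed point, define
\[
h(z):=\begin{cases}
g^b_{u_b}(z-b),&z\in\D(b,2\rho_b),\\[2pt]
\sum_bs^b_{u_b}(z-b),&z\notin\bigcup_b\overline{\D}(b,\rho_b).
\end{cases}
\]
The series converges locally uniformly, and it stays in our chart by \eqref{sumw}. The two definitions agree by Lemma~\ref{model}(i). So $h$ is an entire curve, and $\T_bh\in V_b$ for all $b$.

Let $\arg a\in E$. For every $m$, some arc of type $m$ contains $\arg a$, and its center satisfies $|\arg a-\arg b|\le3/|b|$ by \eqref{sep}. By Lemma~\ref{test}, the $\T_a$-orbit of $h$ meets $U_m$ for all large $m$. Thus $h$ is hypercyclic along $E$.

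\subsection{Estimate of the Growth Rate}

On $\D(b,3\rho_b/2)$ we have $\|h'\|\le M_b$. Outside these discs, $\|h'\|\le\sum w_b\le2$, so $\|h'\|^2\le2\sum w_b$. Consequently
\begin{align*}
A_h(t)&\le\sum_{|b|\le2t}\Big(\frac{9\pi}4\rho_b^2M_b^2+2\int_{|z-b|>\rho_b}w_b\Big)+2\pi t^2\sum_{|b|>2t}|b|^{-6}\\
&\le\sum_{|b|\le2t}8M_b^4+\tfrac12\min\phi.
\end{align*}
Integrating, and using $2/|b|\le|I|$ and \eqref{cost}, we obtain
\[
T_h(r)\le\sum_b8M_b^4\log^+\frac{2r}{|b|}+\tfrac12\phi(r)\log r\le\phi(r)\log r,\qquad\forall\,r\ge1.
\]

\subsection{End of the Proof}

Let $\theta\notin E$, say $\theta\notin G_m$. The disc $\D(b,2\rho_b)$ has angular radius at most $\pi\rho_b/|b|<2M_b|I|$. By \eqref{inside}, the ray of direction $\theta$ misses all such discs of type at least $m$. So $\|h'\|\le\max(2,M_m)$ on this ray, and $\theta\notin\Dir(h)$. This proves Theorem~\ref{thmA}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
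(1) Let $E$ have strong measure zero. Given $\phi$ and $\epsilon$, choose $\delta_k\le1$ with $\phi\ge2^k/\epsilon$ on $[1/\delta_k,\infty)$. Then $\log^+(r\delta_k)\le2^{-k}\epsilon\,\phi(r)\log r$, so $E$ is $\phi$-null.

Conversely, let $E$ be $\phi$-null for all rates, and let $1>\delta_k\searrow0$. Choose a rate with $\phi(\delta_k^{-2})\le k$ for all $k$. Take a cover satisfying \eqref{null} with $\epsilon=1/4$, ordered by decreasing length. If $|I_k|>\delta_k$, the left side of \eqref{null} at $r=\delta_k^{-2}$ exceeds $\frac k2\log r$, which is impossible.

(2) For $s>0$ and $|I|\le1$ we have
\begin{equation}\label{mellin}
\int_1^\infty\log^+(r|I|)\,\frac{dr}{r^{1+s}}=\frac{|I|^s}{s^2},\qquad\log^+(r|I|)\le|I|^sr^s\log r.
\end{equation}
If $h$ has order less than $s$, the identity and Lemma~\ref{necessity} show that $\Dir(h)$ has zero $s$-dimensional measure. If $E$ has zero $s$-dimensional measure, the inequality shows that $E$ is $\phi$-null for $\phi(r)=r^s$.

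(3) If the integral converges, then \eqref{mellin} with $s=1$ shows that $\phi$-null sets have zero length. Otherwise write $\phi(r)\log r=\int_1^r\nu(t)\,dt/t$ with $\nu$ nondecreasing, so that $\int_1^\infty\nu(t)t^{-2}dt=\infty$. Put $r_k:=\inf\{t\ge1:\epsilon\nu(t)\ge k\}$. Arcs of lengths $1/r_k$ satisfy \eqref{null}. Since $\sum1/r_k=\infty$, they can be placed so as to cover the circle.
\end{proof}

\section{Construction in Calabi--Yau Manifolds}

We now prove Theorem~\ref{thmB}. Its last assertion follows from Lemma~\ref{necessity} and the proof of Corollary~\ref{cor}(1).

\subsection{The Manifolds}

Let $\wp$ be the Weierstrass function of $\Lambda:=\mathbb{Z}[\sqrt{-1}]$. Its branch values form a harmonic quadruple $B=\wp(\frac12\Lambda)\subset\CP^1$. In $Y:=(\CP^1)^n$ put $\Delta_i:=\{u_i\in B\}$ and $\Delta:=\sum\Delta_i\in|-2K_Y|$. The double cover of $Y$ branched along $\Delta$ is $\C^n/\Gamma$, where $\Gamma$ consists of the maps $x\mapsto(\pm x_i+\lambda_i)_i$ with $\lambda_i\in\Lambda$ and an even number of minus signs. We write $\wp(x):=(\wp(x_i))_i$.

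Blow up successively the pairwise intersections of the strict transforms of the $\Delta_i$. Each center is smooth of codimension two, and the strict transform of $\Delta$ has multiplicity two along it. So this strict transform stays in $|-2K|$, and in the end it is smooth. Let $X=X_n$ be the double cover branched along it. Then $K_X$ is trivial, and $X$ resolves $\C^n/\Gamma$ (compare \cite{CH}). Since $\Delta$ has normal crossings, each exceptional divisor dominates a component of some $\Delta_i\cap\Delta_j$. Let $\pi:X\to Y$ be the projection and $\iota$ the covering involution. An entire curve $u$ in $Y$, not contained in $\Delta$, lifts to $X$ as soon as the divisor $u^*\Delta$ is even.

A {\em $B$-point} of a map to $\CP^1$ is a point where its value lies in $B$. A holomorphic map $u$ from an open subset of $\CP^1$ to $Y$ is {\em paired} if
\begin{itemize}
\item all $B$-points of each $u_i$ have multiplicity at most two;
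\item each point is a simple $B$-point of either no coordinate or exactly two coordinates.
\end{itemize}
A double $B$-point of one coordinate is a {\em tangency}, and a common simple $B$-point of two coordinates is a {\em crossing}. A map $g$ into $X$ is {\em generic} if $\pi g$ is paired and no point carries more than one tangency or crossing.

Away from its crossings, a generic map lifts to a multivalued map $x$ into $\C^n$ with monodromy in $\Gamma$. Around a crossing $p$ of the coordinates $i,j$, the monodromy is a {\em half-turn} $(x_i,x_j)\mapsto(\lambda_i-x_i,\lambda_j-x_j)$, and
\begin{equation}\label{halfturn}
x_i-\tfrac{\lambda_i}2,\ x_j-\tfrac{\lambda_j}2\in(z-p)^{1/2}\cO_p,\qquad x_l\in\cO_p\quad(l\ne i,j).
\end{equation}
More generally, let $P$ be a finite subset of $\C$ or $\CP^1$. Fix a representation in $\Gamma$ of the fundamental group of its complement, whose local monodromies are half-turns. A {\em flat curve} is a multivalued meromorphic map with this monodromy that satisfies \eqref{halfturn} on $P$. Flat curves exist locally. The difference of two of them is a meromorphic section of a bundle $L=\bigoplus L_i$. Here $L_i$ is the line bundle of functions with the sign monodromy of $x_i$, generated by $(z-p)^{1/2}$ where $x_i$ branches. Thus $L_i^2\simeq\cO(-P_i)$, where $P_i\subset P$ is the branch set of $x_i$.

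\begin{Lem}\label{generic}
\begin{enumerate}
\item[(i)] A holomorphic map into $X$, defined near a compact set $K\subset\C$, is a uniform limit near $K$ of generic maps.
\item[(ii)] Let $g$ be generic on a disc, and let $h_k$ be holomorphic maps into $X$ with $\pi h_k\to\pi g$ locally uniformly. Then a subsequence of $(h_k)$ converges locally uniformly to $g$ or to $\iota g$.
\item[(iii)] $X$ has the Runge property.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Take $\sigma$ from (G1). By Sard's theorem, for almost all small $w$ the map $\sigma(\cdot,w)$ avoids any given subvariety of codimension two and is transverse to the reduced divisor $\pi^{-1}(\Delta)$. General points of the ramification divisor give tangencies, and general points of the exceptional divisors give crossings.

(ii) It suffices to show that $(h_k)$ is a normal family. Away from the crossings of $\pi g$ this holds because $\pi$ is finite there. Near a crossing, $X$ is the minimal resolution of $w^2=aa'$, where $a,a'$ are local equations of $\Delta_i,\Delta_j$. It has the chart formed by $a$, $w/a$ and the other coordinates. Along $h_k$, for large $k$, each of $a,a'$ has one simple zero near the crossing. These zeros coincide, since $aa'$ is a square. Hence $(w/a)^2=a'/a$ is holomorphic along $h_k$ and converges.

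(iii) Let $g$ be generic near a union $K$ of disjoint closed discs, with crossing set $P$ in the interior of $K$. The monodromies on the several discs combine to a representation of the free group $\pi_1(\C\setminus P)$. On $\C$ the bundle $L$ is trivial and $H^1(L)=0$. So a holomorphic flat curve exists on $\C$, and by Runge's theorem such curves approximate the lift of $g$ near $K$. They define entire curves in $\C^n/\Gamma$, whose lifts to $X$ converge to $g$ by (ii).
\end{proof}

\subsection{Preparing Model Curves}

Let $u$ be paired. Each tangency or crossing $p$ imposes one holomorphic {\em pairing equation} on nearby maps. For a tangency it says that the nearby critical value is still in $B$. For a crossing it says that the two nearby $B$-points still coincide. On a variation $\delta$ of $u$, the differentials of these equations are
\[
\delta_i(p),\qquad\text{respectively}\qquad(\delta_i/u_i'-\delta_j/u_j')(p).
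\]
Let $\cT_u\subset u^*T_Y$ be the locally free subsheaf on which they vanish.

A paired rational curve $u$ is {\em regular} if $H^1(\cT_u)=0$. Since $H^1(u^*T_Y)=0$, this means that the differentials above are independent on $H^0(u^*T_Y)$. The nearby solutions of the pairing equations then form a manifold of regular paired curves, with tangent space $H^0(\cT_u)$ at $u$.

If $u(\infty)$ lies on a submanifold $Z\subset Y\setminus\Delta$, let $\cT_u^Z\subset\cT_u$ consist of the sections tangent to $Z$ at $\infty$. Then $H^1(\cT^Z_u)=0$ means that $u$ is regular and that the values at $\infty$ of the sections of $\cT_u$, together with $T_Z$, span $T_Y$.

\begin{Prop}\label{key}
Let $g$ be generic near $\overline{\D}_N$. Let $Z\subset Y\setminus\Delta$ be a locally closed smooth complex surface, and let $o\in Z$. There are paired rational curves $c_k$, converging to $\pi g$ uniformly on $\overline{\D}_N$, such that
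\[
c_k(\infty)\in Z,\qquad c_k(\infty)\to o,\qquad H^1(\cT^Z_{c_k})=0.
\]
\end{Prop}

We first approximate $g$ by a flat curve $x$ with simple poles. We then remove its obstruction space. Finally we replace the essential singularities of $\wp(x)$ by holomorphic discs.

\medskip\noindent{\bf Step 1: flat curves with poles.}
We may assume that $\partial\D_N$ contains no crossing. The monodromy along $\partial\D_N$ is a product of half-turns. Add points of $\C\setminus\overline{\D}_N$ carrying the same half-turns in reverse order. This extends the monodromy to $\CP^1\setminus P$, for a finite set $P\subset\C$, and $\deg L=-\#P$. Fix a branch at $\infty$ and a point $x^o$ with $\wp(x^o)=o$. Let $\Pi\subset\C^n$ be the plane corresponding to $T_oZ$.

Let $Q\subset\C\setminus(\overline{\D}_N\cup P)$ be finite, each $q\in Q$ being labeled by a set $J(q)$ of three indices. Put $Q_i:=\{q:i\in J(q)\}$. Let $\mathscr A(Q)$ be the affine space of flat curves with $x(\infty)=x^o$ such that each $x_i$ has at most simple poles, all in $Q_i$.

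For suitable $Q$, this space contains curves arbitrarily close to the lift $x^g$ of $g$ on $\overline{\D}_N$. Indeed, a sufficiently positive twist of $L_i$ has $H^1=0$, so there is a global $x_i^0$ with simple poles at general points outside $\overline{\D}_N$. As $\deg L_i\le0$, there is also a meromorphic section $\sigma_i$ of $L_i$ with no zeros and with simple poles at other such points. The function $(x_i^g-x_i^0)/\sigma_i$ is holomorphic near $\overline{\D}_N$. It is a limit of rational functions with simple poles in general position and with any prescribed finite value at $\infty$: take Riemann sums of its Cauchy integral, add a multiple of $z^k/(z^k-(2N)^k)$ with $k\gg1$, and perturb the poles. Label each pole of $x_i$ by a triple containing $i$.

Enlarge $Q$ so that $\deg L_i(Q_i-\infty)\ge1$ for all $i$. Call $x\in\mathscr A(Q)$ {\em ordinary} if
\begin{itemize}
\item each $x_i$ has a pole at every point of $Q_i$;
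\item the coefficients of $(z-p)^{1/2}$ in \eqref{halfturn} are nonzero, and no $x_i$ has a critical value in $\frac12\Lambda$;
\item $dx$ has no zero on $\CP^1\setminus(P\cup Q)$, and its image at $\infty$ is not in $\Pi$.
\end{itemize}
The sections of $L_i(Q_i-\infty)$ realize all $1$-jets at every point. At a given point, the condition $dx=0$ and the condition $x_i\in\frac12\Lambda$, $dx_i=0$ therefore have codimension at least two. So ordinary curves are dense in $\mathscr A(Q)$. For ordinary $x$, the map $\wp(x)$ is paired on $\CP^1\setminus Q$.

\medskip\noindent{\bf Step 2: removing the obstructions.}
For ordinary $x$, let $\cE_x$ be the sheaf of meromorphic sections of $L$ that equals $L$ off $P\cup Q\cup\{\infty\}$ and has the stalks
\begin{align*}
&L_p+\cO_p\,x'&&\text{at }p\in P,\\
&\{\delta\in L_q:\delta_i(q)=0\text{ for }i\in J(q)\}+\cO_q\,x'&&\text{at }q\in Q,\\
&\{\delta\in L_\infty:\delta(\infty)\in\Pi\}&&\text{at }\infty.
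\end{align*}
Off $Q$, the map $\delta\mapsto(\wp'(x_i)\delta_i)_i$ identifies $\cE_x$ with $\cT^Z_{\wp(x)}$. The three kinds of modification change the degree by $1$, by $-3+3=0$, and by $-(n-2)$. Hence $\deg\cE_x=2-n$ and $\chi(\cE_x)=2$.

A global section parallel to $x'$ has the form $dx(\vartheta)$ for a meromorphic vector field $\vartheta$. The stalks above show that $\vartheta$ is holomorphic and vanishes at $\infty$. So these sections form a space of dimension two.

Let $\Omega(Q)$ be the space of meromorphic $L^*$-valued $1$-forms $\beta$ such that each $\beta_i$ has at most simple poles, all in $Q_i\cup\{\infty\}$, and such that $\operatorname{Res}_\infty\beta$ annihilates $\Pi$. For any $x\in\mathscr A(Q)$ put
\[
\Ob_Q(x):=\{\beta\in\Omega(Q):\beta(dx)=0\}.
\]
Its dimension is upper semicontinuous in $x$. For ordinary $x$, Serre duality gives $H^1(\cE_x)^*=\Ob_Q(x)$. Indeed, a homomorphism $\cE_x\to K_{\CP^1}$ is a form $\beta\in\Omega(Q)$ such that $\beta(dx)$ is holomorphic on $\C$. This quadratic differential has at most a simple pole at $\infty$, so it vanishes.

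\begin{Lem}\label{unobstructed}
After enlarging $Q$ and perturbing $x$ arbitrarily little on $\overline{\D}_N$, we may assume that $x$ is ordinary and that $H^1(\cE_x)=0$.
\end{Lem}
\begin{proof}
Let $x$ be ordinary with $d:=\dim\Ob_Q(x)>0$. It suffices to decrease $d$. Take $0\ne\beta^0\in\Ob_Q(x)$. As $h^0(\cE_x)=d+2>2$, some section $s$ of $\cE_x$ is not parallel to $x'$. Two indices witness this, and one index witnesses $\beta^0\ne0$. So there is a triple $J$ such that the $J$-components satisfy $s_J\wedge x_J'\not\equiv0$ and $\beta^0_J\not\equiv0$. For a general point $q$ outside $\overline{\D}_N$ and a general vector $v\in\C^J$, in a flat trivialization near $q$,
\[
v,\ x_J'(q),\ s_J(q)\ \text{ form a basis of }\C^J,\qquad\beta^0(q)(v)\ne0.
\]
Let $Q':=Q\cup\{q\}$ with $J(q):=J$. Choose a section $\eta$ of $\bigoplus L_i(Q_i'-\infty)$ with residue $v$ at $q$. We claim that $\dim\Ob_{Q'}(x+\tau\eta)<d$ for small $\tau\ne0$.

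Otherwise, along a sequence $\tau\to0$, some $d$-dimensional subspaces of $\Ob_{Q'}(x+\tau\eta)$ converge to a $d$-dimensional subspace $H\subset\Omega(Q')$. Expand a form at $q$ as
\[
\beta=\Big(\frac{\beta_{-1}}{z-q}+\beta_0+\cdots\Big)dz.
\]
Since $(x+\tau\eta)'=-\tau v(z-q)^{-2}+O(1)$, every element of $\Ob_{Q'}(x+\tau\eta)$ satisfies $\beta_{-1}(v)=\beta_0(v)=0$. The same holds for every $\beta\in H$.

Such a $\beta$ also satisfies $\beta(dx)=0$, so $\beta_{-1}(x'(q))=0$. Moreover, the $1$-form $\beta(s)$ is holomorphic off $q$, so the residue theorem gives $\beta_{-1}(s(q))=0$. Now $\beta_{-1}$ involves only the coordinates in $J$, and it kills a basis of $\C^J$. Hence $\beta_{-1}=0$. Thus $H\subset\{\beta\in\Ob_Q(x):\beta(q)(v)=0\}$, a space of dimension $d-1$. This contradiction proves the claim. Finally, move $x+\tau\eta$ to a nearby ordinary curve.
\end{proof}

\noindent{\bf Step 3: filling in the poles.}
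Fix $x$ as in Lemma~\ref{unobstructed}, and fix $q\in Q$. To lighten notation, assume that $q=0$ and $J(q)=\{1,2,3\}$. Choose a small disc $U_q$ around $q$, such that $x_1,x_2,x_3$ are univalent near $\overline U_q$. Choose a slightly smaller concentric disc $U_q'$. We arrange that the closure of the annulus $\mathbb{A}_q:=U_q\setminus\overline{U_q'}$ contains no $B$-point of $\wp(x)$.

For $i\le3$, write $x_i=v_i/z+e_i+O(z)$, where $v_i\ne0$. For $\xi=(z_0,t,a,r)\in\C^3\times H^\infty(U_q,\C^n)$, put
\[
y_i:=\frac t{z-z_0}+a+(z-z_0)r_i(z),\quad x_i^\xi:=e_i+v_iy_i\quad(i\le3),\qquad x_l^\xi:=r_l\quad(l>3).
\]
Then $x=x^{\xi^0}$ for a parameter $\xi^0=(0,1,0,r^0)$. We have $y_i'=-z^{-2}+O(1)$ at $\xi^0$. So, modulo $z\cO$, the variations of $z_0,t,a$ give the first three components of $-x',-zx',-z^2x'$. Hence the differential of $\xi\mapsto x^\xi$ at $\xi^0$ is an isomorphism onto the bounded sections of $\cE_x$ over $U_q$.

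\begin{Lem}\label{patch}
There are a ball $\mathscr B_q$ around $\xi^0$ and holomorphic maps $u^k:\mathscr B_q\times U_q\to Y$, $k\ge1$, such that
\begin{enumerate}
\item[(i)] each $u^k(\xi,\cdot)$ is paired, and its derivatives in $\xi$ are sections of $\cT_{u^k(\xi,\cdot)}$;
\item[(ii)] on $\mathscr B_q\times\mathbb{A}_q$ we have $u^k=\wp(x^k)$, where $x^k$ is holomorphic and $x^k(\xi,z)\to x^\xi(z)$ uniformly.
\end{enumerate}
\end{Lem}
\begin{proof}
Consider the three pairs of opposite vertices of an octahedron,
\[
S_{12}=\{0,\infty\},\qquad S_{13}=\{\pm1\},\qquad S_{23}=\{\pm\sqrt{-1}\}.
\]
For $i\le3$, let $S_i$ be the union of the two pairs whose label contains $i$. It is a harmonic quadruple. So it is the set of branch values of some $\wp_i$, obtained by composing $\wp$ with a M\"obius map. After a general common M\"obius change of coordinate, all six points lie in $\C\setminus\{0\}$, and $0=\wp_i(\alpha_i)$ for non-torsion points $\alpha_i\in\C/\Lambda$.

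For small $\epsilon\ne0$ we seek M\"obius maps $\mu_1,\mu_2,\mu_3$ near the identity such that
\begin{equation}\label{match}
\mu_i(\epsilon y_i)\text{ and }\mu_j(\epsilon y_j)\text{ take each value of }S_{ij}\text{ at the same point.}
\end{equation}
In the coordinate $\zeta=\epsilon t/(z-z_0)+\epsilon a$, near the six points, we have $\epsilon y_i=\zeta+O(\epsilon^2)$, holomorphically in $(\zeta,\epsilon,\xi)$. So \eqref{match} consists of the six holomorphic equations
\[
\mu_i^{-1}(\zeta)-\mu_j^{-1}(\zeta)+O(\epsilon^2)=0,\qquad\zeta\in S_{ij}.
\]
At $\epsilon=0$, the kernel of the linearization consists of the triples of holomorphic vector fields such that $\vartheta_i-\vartheta_j$ vanishes on $S_{ij}$. In the original coordinate, these three differences are multiples of $\zeta\partial_\zeta$, $(\zeta^2-1)\partial_\zeta$ and $(\zeta^2+1)\partial_\zeta$. These fields are independent, so $\vartheta_1=\vartheta_2=\vartheta_3$. The linearization thus has rank $9-3=6$. We obtain solutions $\mu_i=\mathrm{id}+O(\epsilon^2)$, holomorphic in $\xi$ on a fixed small ball $\mathscr B_q$, with a uniform error term.

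For $0\ne\nu\in\Lambda$, define a rational function $\Theta_{i,\nu}$ by $\Theta_{i,\nu}(\wp_i(\alpha))=\wp(\nu\alpha)$. Comparing local degrees, we see that its simple $B$-points are exactly the points of $S_i$, and that its other $B$-points are double. Put
\[
u_i:=\Theta_{i,\nu_i}\big(\mu_i(\epsilon y_i)\big)\quad(i\le3),\qquad u_l:=\wp(r_l)\quad(l>3).
\]
Inverting $\wp_i$ near $\alpha_i$, we find on $\mathbb{A}_q$ that
\[
u_i=\wp\Big(\nu_i\alpha_i+\frac{\nu_i\epsilon}{\wp_i'(\alpha_i)}\,y_i+O(\nu_i\epsilon^2)\Big),\qquad i\le3.
\]
The closure of $\Lambda\alpha_i$ in $\C/\Lambda$ is an infinite closed subgroup invariant under $\sqrt{-1}$, hence the whole torus. So for each $k$, a finite subset of $\Lambda\alpha_i$ is $1/k$-dense. Thus any Gaussian integer $\nu$ can be changed, by an amount bounded in terms of $k$, so as to bring $\nu\alpha_i$ within $1/k$ of $e_i$ modulo $\Lambda$. Taking $\epsilon=\epsilon_k$ small enough, we can therefore choose $\nu_i=\nu_{i,k}$ with
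\[
\nu_i\epsilon\to v_i\wp_i'(\alpha_i),\qquad\nu_i\alpha_i\to e_i\pmod\Lambda.
\]
This gives (ii).

For small $\mathscr B_q$ and large $k$, there are no $B$-points in $\mathbb{A}_q$. Near $\overline{U_q'}$ the $y_i$ are univalent, and the $r_l$ have no critical value in $\frac12\Lambda$. By \eqref{match}, $u^k(\xi,\cdot)$ is paired, with six crossings. Its tangencies and crossings persist as $\xi$ varies, which gives (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Take the closed discs $\overline U_q$ disjoint from one another and from $\overline{\D}_N\cup P$. Let $U_0:=\CP^1\setminus\bigcup_q\overline{U_q'}$. Parametrize the maps $U_0\to Y$ near $\wp(x)$ by (G1). Impose the finitely many pairing equations and the condition $u(\infty)\in Z$. Their differentials are independent, since bounded holomorphic functions on $U_0$ interpolate on finite sets. We get a Banach manifold $\mathscr B_0$ of paired maps, whose tangent space at $\wp(x)$ consists of the bounded sections of $\cE_x$ over $U_0$.

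On each $\mathbb{A}_q$, write $u\in\mathscr B_0$ as $\wp(x^u)$ with $x^u$ near $x$. Define maps from $\mathscr B_0\times\prod_q\mathscr B_q$ to $\bigoplus_qH^\infty(\mathbb{A}_q,\C^n)$ by
\[
F:=(x^u-x^{\xi_q})_q,\qquad F_k:=(x^u-x^k(\xi_q,\cdot))_q.
\]
At the base point, $F$ vanishes and $dF$ is the difference map (G2) of $\cE_x$. By Lemma~\ref{unobstructed} it has a bounded right inverse. By (G3), the maps $F_k$ have zeros, tending to the base point, at which $dF_k$ is onto.

At such a zero the pieces glue to a paired rational curve $c_k$ with $c_k(\infty)\in Z$. The variations of the pieces are sections of $\cT^Z_{c_k}$. So the surjectivity of $dF_k$ and (G2) give $H^1(\cT^Z_{c_k})=0$. Finally, $c_k\to\wp(x)$ on $U_0$, and $\wp(x)$ was arbitrarily close to $\pi g$ on $\overline{\D}_N$.
\end{proof}

\subsection{Adding One Model Curve}

Measure areas in $Y$ by the product Fubini--Study form. Fix a positive continuous function $\Phi$ on $[1,\infty)$ tending to infinity. A nonconstant regular paired rational curve $f$ is {\em good} if
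\begin{itemize}
\item $f(\infty)\notin\Delta$, and $A_f(t)<\Phi(t)$ for all $t\ge1$;
\item $\cT_f$ has at least two summands of nonnegative degree.
\end{itemize}
The second condition says that the global sections of $\cT_f$ span at least a plane in one fiber, or equivalently in every fiber. Since $\Phi\to\infty$, the area inequality is an open condition in $\M(Y)$ among rational curves of bounded degree.

\begin{Lem}\label{step}
Let $f$ be good, let $\mathscr N\subset\M(Y)$ be an open neighborhood of $f$, and let $V\subset\M(X)$ be nonempty and open. There is $R>0$ such that, for all $b$ in a dense open subset of $\{|b|>R\}$, some good curve $f_b\in\mathscr N$ has the following property. Every $h\in\M(X)$ with $\pi h$ close enough to $f_b$ satisfies $\T_bh\in V\cup\iota V$.
\end{Lem}
\begin{proof}
By Lemma~\ref{generic}(i) and (ii), there are a generic map $g$ near some $\overline{\D}_N$ and a number $\delta>0$ such that every $h\in\M(X)$ with $d(\pi h,\pi g)<\delta$ on $\overline{\D}_N$ lies in $V\cup\iota V$. We may assume that $\pi g(0)\notin f(\CP^1)$.

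As $f$ is good, evaluation at $\infty$ embeds some two-dimensional family of its paired deformations onto a surface $Z\subset Y\setminus\Delta$. Apply Proposition~\ref{key} with $o=f(\infty)$, and replace $f$ by a nearby member of this family. We obtain a regular paired curve $c$ such that
\[
d(c,\pi g)<\delta\text{ on }\overline{\D}_N,\qquad c(0)\notin f(\CP^1),\qquad c(\infty)=f(\infty).
\]
Moreover, the values at $\infty$ of $H^0(\cT_f)$ and $H^0(\cT_c)$ together span $T_Y$.

Choose coordinates on the factors of $Y$ in which $f(\infty)=0$, and consider the curves
\[
e+\tilde f(z)+\tilde c(z-b).
\]
Here $e\in\C^n$ is small, and $\tilde f,\tilde c$ are tuples of rational functions vanishing at $\infty$, close to $f,c$ and of the same degrees. Impose the pairing equations of $f$ on this curve, and those of $c$ on its translate by $\T_b$. These equations are holomorphic in $(e,\tilde f,\tilde c,1/b)$ near $(0,f,c,0)$. At $1/b=0$ they become the pairing equations for $e+\tilde f$ and $e+\tilde c$.

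Their differential in $(e,\tilde f,\tilde c)$ is onto. Indeed, regularity lets us solve the two linear systems separately. The spanning property then lets us correct the solutions so that their values at $\infty$ agree. We thus obtain solutions $f_b$ for $|b|>R$, holomorphic in $b$, with
\[
f_b\to f,\qquad\T_bf_b\to c\qquad\text{in }\M(Y),\text{ as }b\to\infty.
\]
The degree of each coordinate of $f_b$ is at most the sum of the corresponding degrees of $f$ and $c$. So, for large $R$, the curve $f_b$ has no $B$-points besides those coming from $f$ and $c$. It is therefore paired and regular. It also lies in $\mathscr N$, satisfies the first condition of goodness, and satisfies $d(\T_bf_b,\pi g)<\delta$ on $\overline{\D}_N$.

Both $\partial_zf_b$ and $\partial_bf_b$ are sections of $\cT_{f_b}$. If they were parallel for all $b$, then all $f_b$ would have the same image. This irreducible curve would contain both $f(\CP^1)$ and $c(0)$, which is impossible. So $\partial_zf_b\wedge\partial_bf_b\not\equiv0$ for $b$ in a dense open set, and for these $b$ the curve $f_b$ is good.
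\end{proof}

\subsection{End of the Proof}

We may assume that $\phi$ is nondecreasing. Proposition~\ref{key} gives a nonconstant regular paired curve $f_0$ such that the sections of $\cT_{f_0}$ span a space of dimension at least $n-2\ge2$ at $\infty$. This is where we use $n\ge4$. Put $\Phi:=\sqrt\phi+\operatorname{area}(f_0)$, so that $f_0$ is good.

Let $(U_m)$ list a countable base of nonempty open sets of $\M(X)$, each member infinitely often. Partition the positive integers into infinite sets $N_m$, and fix a complete metric on $\M(Y)$. We build a finitely branching tree of good curves, each the center of an open ball. The root is $f_0$, with a ball whose closure contains no curve lying in $\Delta$.

Suppose that level $k-1$ has been built, and let $k\in N_m$. Apply Lemma~\ref{step} to each curve of that level with its ball, and to each test set of $(U_m,m)$. These test sets exist by Lemmas~\ref{test} and~\ref{generic}(iii). Let $R_k$ exceed the finitely many resulting radii and the radius in Lemma~\ref{test}.

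For each curve $f$ of level $k-1$, choose finitely many points $b$ in all the corresponding dense open sets, with $R_k\le|b|\le2R_k$ and with $1/R_k$-dense arguments. The children of $f$ are the curves $f_b$, formed with the test set $V_b$ selected for $b$. Give $f_b$ a ball of radius at most $2^{-k}$, whose closure lies in the ball of $f$ and in the neighborhood provided by Lemma~\ref{step}.

The sequence $(R_k)$ is now fixed. As $E$ has strong measure zero, there are arcs $I_k$ with $|I_k|\le1/R_k$ such that $(I_k)_{k\in N_m}$ covers $E$ for every $m$. Follow a branch of the tree, choosing at level $k$ a point $b_k$ whose argument is within $1/R_k$ of $I_k$. Then all of $I_k$ is within $4/|b_k|$ of $\arg b_k$. The curves on this branch converge to some $u\in\M(Y)$ with $A_u\le\Phi$. By Hurwitz's theorem $u^*\Delta$ is even, so $u=\pi h$ for some $h\in\M(X)$. For all $k$ we have $\T_{b_k}h\in V_{b_k}\cup\iota V_{b_k}$.

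Let $\arg a\in E$. By Lemma~\ref{test}, applied to $h$ or $\iota h$, the $\T_a$-orbit of $h$ meets $U\cup\iota U$ for every nonempty open set $U$. By the Runge property, $U':=U\cap\T_a^{-l}(\iota U)$ is nonempty for large $l$. An orbit that meets $U'$ meets $U$, and an orbit that meets $\iota U'$ enters $U$ after $l$ further steps. So $h$ is hypercyclic along $E$.

Since $\pi$ is generically finite, a multiple of the pullback of an ample divisor on $Y$ is linearly equivalent to an ample divisor plus an effective one. The latter does not contain the dense curve $h$. The First Main Theorem \cite{NW} therefore gives
\[
T_h(r)\le C\,T_u(r)+O(1)\le C\,\Phi(r)\log r+O(1).
\]
So the inequality in \eqref{slow} holds for all $r$ beyond some $r_0$.

Finally, replace $h(z)$ by $h(\lambda z)$, where $\lambda\in(0,1)$ satisfies $A_h(\lambda r_0)\le\phi(1)$. This preserves hypercyclicity along $E$, does not increase $T_h$, and gives the inequality on $[1,r_0]$ as well. Theorem~\ref{thmB} is proved.\qed

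\section{Curves and Surfaces}

We prove Proposition~\ref{propC}. Suppose that $X$ is not rational. If $X$ maps onto a curve of positive genus, a dense entire curve induces a nonconstant entire curve in an elliptic curve. Then $T_h(r)\ge cr^2$ for some $c>0$ and all large $r$, and we are done.

Otherwise $X$ is a surface that is not uniruled. Its rational curves of area at most $d$ are then finite in number. Let $C_d$ be their union. Cover the finitely many intersection points of distinct components of $C_{d+1}$ by open balls whose radii have sum at most $2^{-d}$, and let $S_d$ be the union of these balls. Choose $\epsilon_d\searrow0$ such that any point within $\epsilon_d$ of two distinct components of $C_{d+1}$ lies in $S_d$.

By Gromov compactness \cite[Chapters 4, 5]{MS}, holomorphic maps $h_k:\D_k\to X$ of area at most $d$ subconverge to a rational or constant map with finitely many trees of rational bubbles attached. So the sets $h_k(\overline{\D}_1)$ in this subsequence either shrink to a point or accumulate only on $C_d$. Consequently there are radii $1<t_d\nearrow\infty$ with the following property. If $A_h(t_d)\le d$, then $h(\overline{\D}_1)$ has diameter less than $\epsilon_d$ or lies within $\epsilon_d$ of $C_d$.

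Choose a rate with $2\phi(t_d^2)\le d$ for all $d$, and let $h$ be a nonconstant curve satisfying \eqref{slow}. From $A_h(t)\log t\le T_h(t^2)$ we get $A_h(t_d)\le d$. Hence $h(\overline{\D}_1)$ lies within $\epsilon_d$ of $C_d$ for all large $d$.

The set $\limsup S_d$ has zero length, so uncountably many points $y\in h(\overline{\D}_1)$ belong to only finitely many $S_d$. For such $y$ and large $d$, a component of $C_d$ within $\epsilon_d$ of $y$ must coincide with any component of $C_{d+1}$ within $\epsilon_{d+1}$ of $y$. This component is thus eventually constant, and it contains $y$. So one rational curve contains uncountably many points of $h(\C)$, and hence all of $h(\C)$. Therefore $h$ is not dense.\qed

\end{document}
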